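\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Inhomogeneous MHD with arbitrary jumps]{Fujita--Kato solutions and Leray's structure theorem for the inhomogeneous MHD equations with arbitrary jumps of density, viscosity and resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
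We study the incompressible magnetohydrodynamic equations in $\R^3$ for a mixture whose density, viscosity and resistivity are carried by the flow. The three coefficients are only measurable and bounded from above and below, with arbitrary contrast. We prove an $\ve$-regularity criterion in time for all weak solutions that satisfy the strong energy inequality. It yields global Fujita--Kato solutions for data that are small in $\dot B^{1/2}_{2,\infty}$. For large data it yields Leray's structure theorem: the $H^1$ norm is locally bounded outside a bounded set of times of zero $1/2$-dimensional Hausdorff measure. We also prove that a Lipschitz solution with bounded pressure is unique among all finite-energy weak solutions. The proofs move test functions along a bi-Lipschitz approximation of the DiPerna--Lions flow.
\end{abstract}

\maketitle

\section{Introduction}

When immiscible conducting liquids move together, as the metal and the electrolyte do in an aluminium reduction cell, all the material coefficients jump across the interfaces, often by large factors. In the absence of surface tension, such a mixture obeys the inhomogeneous magnetohydrodynamic (MHD) system
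\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=0,\qquad \theta=(\rho,\mu,\nu),\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)-\dive(2\mu\,\mathbb Du)+\nabla P=B\cdot\nabla B,\\
&\partial_tB+u\cdot\nabla B+\curl(\nu\curl B)=B\cdot\nabla u,\\
&\dive u=\dive B=0
\end{aligned}\right.
\end{equation}
on $\R_+\times\R^3$. Here $\rho,\mu,\nu$ are the density, viscosity and resistivity, $u$ is the velocity, $\mathbb Du=\frac12(\nabla u+\nabla u^T)$, $B$ is the magnetic field and $P$ is the total pressure. The usual laws $\mu=\mu(\rho)$, $\nu=\nu(\rho)$ are a special case. We write $U=(u,B)$ and prescribe $(\theta,U)|_{t=0}=(\theta_0,U_0)$, with $u_0,B_0$ solenoidal. \emph{The only assumption on the coefficients} is that they are measurable and that, for some $\Lambda\ge1$,
\begin{equation}\label{H}
\Lambda^{-1}\le\rho_0,\ \mu_0,\ \nu_0\le\Lambda .
\end{equation}

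For a homogeneous fluid without magnetic field, the basic theory is due to Leray \cite{Le} and Fujita and Kato \cite{FK}. Small critical data give global solutions that lie in $\dot H^1$ at positive times. Large solutions are regular outside a small set of times (see also \cite{Sc}), and a regular solution is unique among weak ones. For homogeneous MHD we refer to \cite{ST}. For mixtures, global weak solutions were constructed by Lions \cite{Li} when $B=0$, and by Gerbeau and Le Bris \cite{GL} for MHD in bounded domains.

If only the density is discontinuous, the critical theory is well developed. For $B=0$ it is due to Zhang \cite{Zh}, Danchin and Wang \cite{DW}, Hao, Shao, Wei and Zhang \cite{HSWZ}, and Abidi, Gui and Zhang \cite{AGZ1}. Li, Ni and Shou \cite{LNS} treated \eqref{MHD} with constant $\mu,\nu$. They obtained a unique global solution when $U_0\in\dot H^{1/2}$ is small in $\dot B^{1/2}_{2,\infty}$.

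For variable $\mu$ or $\nu$, the three-dimensional results known to us that go beyond the energy class need one of two hypotheses. The first is regularity: smooth interfaces \cite{Ta,DS}, coefficients in a Besov space \cite{AP}, or $\nabla\mu_0\in L^q$ with $q>3$ \cite{HW,HLL}. The second, which goes back to Desjardins \cite{De}, is that the coefficients are close to constants in $L^\infty$; see \cite{AZ}. The closest work is that of Abidi, Gui and Zhang \cite{AGZ2}. They solve \eqref{MHD} globally for $U_0$ small in $\dot H^{1/2}$, provided that $\|\mu_0-1\|_{L^\infty}$ and $\|\nu_0-1\|_{L^\infty}$ are small.

These hypotheses have a common source. Let
\[
E(t)=\frac12\int_{\R^3}(\rho|u|^2+|B|^2)\dd x,\qquad
\D(t)=\int_{\R^3}(2\mu|\mathbb Du|^2+\nu|\curl B|^2)\dd x
\]
be the energy and the dissipation. Differentiating $\D$ produces terms of size $\int|\nabla U|^3$. Under \eqref{H}, elliptic theory controls $\nabla U$ in $L^p$ only for $p$ slightly above $2$, so the $H^1$ estimate does not close.

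In this paper we remove both hypotheses. Under \eqref{H} alone we obtain:
\begin{itemize}
\item an $\ve$-regularity criterion in time;
\item global Fujita--Kato solutions for small data in $\dot B^{1/2}_{2,\infty}$;
\item Leray's structure theorem for all data of finite energy;
\item weak-strong uniqueness.
\end{itemize}

\begin{defn}\label{def}
A \emph{weak solution} is a pair $\theta\in L^\infty$, $U\in L^\infty_{\rm loc}([0,\infty);L^2_{\rm loc})\cap L^2_{\rm loc}([0,\infty);\dot H^1)$ that satisfies the Cauchy problem in the sense of distributions, with solenoidal test fields in the equations for $u$ and $B$. It is a \emph{finite-energy solution} if
\[
E(t)+\int_0^t\D\dd\tau\le E(0)<\infty\quad\text{for a.e. }t>0.
\]
It is a \emph{Leray solution} if, in addition, the left side is nonincreasing outside a null set of times.
\end{defn}

The first theorem is the basis of the next two. All constants depend only on $\Lambda$ unless stated otherwise.

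\begin{thm}\label{T1}
There is $\ve_1>0$ with the following property. Let $(\theta,U)$ be a Leray solution, $t$ a Lebesgue point of $\D$, and $0<h\le t$. Then
\[
\frac1{\sqrt h}\int_{t-h}^t\D\dd\tau\le\ve_1\quad\Longrightarrow\quad \D(t)\le\frac2h\int_{t-h}^t\D\dd\tau .
\]
\end{thm}

Our second result is the Fujita--Kato theorem for mixtures.

\begin{thm}\label{T2}
There is $\ve_2>0$ such that, if $\|U_0\|_{\dot B^{1/2}_{2,\infty}}\le\ve_2$, then \eqref{MHD} has a global weak solution with the following properties.
\begin{itemize}
\item For all $t>s\ge0$,
\[
t^{1/4}\|\nabla U(t)\|_{L^2}+(t-s)^{-1/4}\|U(t)-U(s)\|_{L^2}\le C\|U_0\|_{\dot B^{1/2}_{2,\infty}}.
\]
\item For $0<\sigma<1$ and $1\le r\le\infty$,
\[
\sup_{t\ge0}\|U(t)\|_{\dot B^\sigma_{2,r}}+\big\|t^{\frac{1-\sigma}2}\|\nabla U(t)\|_{L^2}\big\|_{L^r(\R_+,{\rm d}t/t)}\le C_\sigma\|U_0\|_{\dot B^\sigma_{2,r}}.
\]
\item If $U_0\in\dot H^{1/2}$, with any norm, then $U\in C_b([0,\infty);\dot H^{1/2})\cap L^4(\R_+;\dot H^1)$.
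\end{itemize}
If also $U_0\in L^2$, then every Leray solution has these properties, after modification on a null set of times.
\end{thm}

For large data, let $\Sigma$ be the set of times $t>0$ that have no neighbourhood on which $\D$ is essentially bounded.

\begin{thm}\label{T3}
For every $U_0\in L^2$ there is a finite-energy solution such that:
\begin{itemize}
\item $\mathscr H^{1/2}(\Sigma)=0$ and $\Sigma\subset(0,CE(0)^2]$;
\item $\D(t)\le CE(0)/t$ for a.e. $t>CE(0)^2$;
\item the energy equality $E'=-\D$ holds in the sense of distributions on $(0,\infty)\setminus\Sigma$.
\end{itemize}
Every Leray solution has these properties too, and it satisfies $\D(s)\ge c(t-s)^{-1/2}$ for each $t\in\Sigma$ and a.e. $s<t$.
\end{thm}

The last result concerns uniqueness.

\begin{thm}\label{T4}
Let $(\bar\theta,\bar U,\bar P)$ solve \eqref{MHD} on $[0,T]\times\R^3$ in the sense of distributions, with $\bar\theta$ bounded and
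\begin{equation}\label{strong}
\bar U,\ \nabla\bar U,\ \partial_t\bar U,\ \bar P\in L^\infty(0,T;L^2\cap L^\infty).
\end{equation}
Then every finite-energy solution with the same data equals $(\bar\theta,\bar U)$ on $(0,T)$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item To our knowledge, all four theorems are new even for $B=0$ and two fluids of equal density.
\item Regularity is measured in $H^1$ because $\nabla U$ generally jumps across interfaces.
\item Condition \eqref{strong} allows $\bar\theta$, $\nabla\bar U$ and $\bar P$ to jump. It is the regularity of a decaying, piecewise smooth two-phase flow. Fischer and Hensel \cite{FH} proved weak-strong uniqueness for two viscous fluids with surface tension, which gives control of the interface. Here there is no such control. Some assumption on $\bar U$ is necessary even for constant coefficients \cite{HWY}.
\item We do not prove that the solutions of Theorem \ref{T2} are unique. For general measurable coefficients they are not expected to satisfy \eqref{strong}.
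\end{itemize}
\end{rem}

We now describe the proofs. We never differentiate $\D$. Instead we show that, when $m=\int_0^1\D$ is small,
\begin{equation}\label{key0}
m\le\D(0)+Cm^{1+\kappa}\qquad\text{for some }\kappa>0.
\end{equation}
The coefficient of $\D(0)$ is exactly $1$, so \eqref{key0} can be used at all time scales with a summable loss. For a gradient flow, \eqref{key0} holds without the error term, by comparison with the constant path $U(0)$; this is the evolution variational inequality \cite{AGS}. Here the coefficients move, and the comparison field must move with them. The flow of $u$ is too rough for that. However, the estimate of Crippa and De Lellis \cite{CD} shows that it is nearly isometric outside a set of small measure. We extend the trajectories from the good set to a bi-Lipschitz motion of $\R^3$, and we control the bad set by Meyers' estimate \cite{Me}. Any gain of integrability suffices, which is why the contrast is arbitrary.

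For Theorem \ref{T2} we split $U_0$ between $L^2$ and $\dot H^1$ at each time scale, in the spirit of \cite{Ca,Zh,Da}. For Theorem \ref{T4} we carry the strong solution over to the geometry of the weak one, as is done for rigid bodies in \cite{GS}. This is again possible only outside a bad set. The relative energy is then bounded by a small multiple of the measure of that set, which allows us to halve the set and iterate.

Section 2 contains notation and the relative energy inequality. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, and Section 6 proves Theorem \ref{T4}. The standard tools are stated in the Appendix.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $L^pX$ for $L^p(0,1;X)$. The space $\dot H^1$ is realized inside $L^6$, and the subscript $\sigma$ marks solenoidal fields. The Leray projector $\PP$, its complement $\QQ=I-\PP$, and $\dive$ act on each member of a pair $W=(w,c)$ of vector fields. We set
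\[
W^\sharp=(c,w),\qquad \varrho W=(\rho w,c),\qquad \cS W=(\sqrt2\,\mathbb Dw,\curl c),\qquad \alpha={\rm diag}(\mu,\nu),
\]
\[
a_t(W,\Phi)=\int\alpha(t)\cS W\cdot\cS\Phi\dd x .
\]
For solenoidal $W$ we have $\|\cS W\|_2=\|\nabla W\|_2$. By Lemma \ref{DL}, the bounds \eqref{H} persist in time. Hence $\D=a_t(U,U)$ lies between $\Lambda^{-1}\|\nabla U\|_2^2$ and $\Lambda\|\nabla U\|_2^2$.

To treat approximate solutions at the same time, we consider the system
\begin{equation}\label{J}
\left\{\begin{aligned}
&\partial_t\theta+v\cdot\nabla\theta=0,\qquad (v,b)=\mathcal JU,\qquad \dive U=0,\\
&\PP\big(\partial_t(\varrho U)+v\cdot\nabla(\varrho U)+\cS^*(\alpha\cS U)-b\cdot\nabla U^\sharp\big)=0 .
\end{aligned}\right.
\end{equation}
Here $\mathcal J$ is either the identity, which gives \eqref{MHD}, or convolution with a probability density in $C_c^\infty(\R^3)$. Definition \ref{def} applies to \eqref{J}. Except in Proposition \ref{approx}, no constant depends on $\mathcal J$.

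For a finite-energy solution, $\PP(\varrho U)$ has a representative that is weakly continuous in $L^2$. We call $t>0$ \emph{good} if $\PP(\varrho U)(t)$ equals this representative, $U(t)\in H^1_\sigma$, $t$ is a Lebesgue point of $\D$, and $t$ lies outside the null sets of Definition \ref{def}. Almost every time is good. We also call $0$ good, with $U(0)=U_0$.

The critical norms will be expressed through
\[
K(h,f)=\inf_W\big(\|f-W\|_2^2+h\|\nabla W\|_2^2\big)=\int\frac{h|\xi|^2}{1+h|\xi|^2}|\widehat f|^2\dd\xi .
\]
If $f\in L^2_\sigma$, the infimum is attained in $H^1_\sigma$. The function $K(h,f)/h$ is nonincreasing in $h$. By real interpolation \cite{BL},
\begin{equation}\label{besov}
\|f\|_{\dot B^\sigma_{2,r}}\simeq\big\|h^{-\sigma/2}K(h,f)^{1/2}\big\|_{L^r(\R_+,{\rm d}h/h)},\qquad 0<\sigma<1 .
\end{equation}

If $(\theta,U)$ is a Leray solution, $s$ is good and $h>0$, then
\begin{equation}\label{scale}
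(\theta_h,U_h)(t,x)=(\theta,\sqrt h\,U)(s+ht,\sqrt h\,x)
\end{equation}
is a Leray solution of a system of the form \eqref{J}. For $s=0$ the same holds for finite-energy solutions. We have $\D_h(t)=\sqrt h\,\D(s+ht)$ and $K(1,U_h(t))=h^{-1/2}K(h,U(s+ht))$.

Let $\mathcal W=L^\infty H^1_\sigma\cap H^1(0,1;L^2)$. A finite-energy solution lies in $L^4L^3\cap L^2L^6$. By density, we may therefore test with any $W\in\mathcal W$: for good $s<t\le1$,
\begin{equation}\label{weak}
\Big[\int\varrho U\cdot W\Big]_s^t=\int_s^t\!\!\int\big(\varrho U\cdot(\partial_tW+v\cdot\nabla W)+(b\cdot\nabla U^\sharp)\cdot W\big)-\int_s^ta_\tau(U,W).
\end{equation}
Similarly, for a scalar $\varphi\in W^{1,1}(0,1;L^1)$ with $\nabla\varphi\in L^2L^{6/5}$,
\begin{equation}\label{mass}
\Big[\int\rho\varphi\Big]_s^t=\int_s^t\!\!\int\rho(\partial_t\varphi+v\cdot\nabla\varphi).
\end{equation}

\begin{lem}\label{rel}
Let $(\theta,U)$ be a finite-energy solution of \eqref{J} and let $W\in\mathcal W$. Put $\Phi=U-W$ and $e(t)=\int\varrho\Phi\cdot\Phi$. For good $t\le1$,
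\begin{equation}\label{rel1}
\frac12e(t)+\int_0^ta_\tau(U,\Phi)\le\frac12e(0)-\int_0^t\!\!\int\big(\varrho(\partial_tW+v\cdot\nabla W)-b\cdot\nabla W^\sharp\big)\cdot\Phi .
\end{equation}
Let $m=\int_0^1\D$, let $L=\|\nabla W\|_{L^\infty L^2}$, and let $\bar e<\infty$ be the supremum of $e$ over good $t\le1$. Then
\begin{equation}\label{rel2}
e(t)+\int_0^t\D\le e(0)+\int_0^ta_\tau(W,W)+C\|\partial_tW\|_{L^2L^2}\,\bar e^{1/2}+CL\,\bar e^{1/4}(m+L^2)^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mass} and $\dive v=0$,
\[
\Big[\frac12\int\varrho W\cdot W\Big]_0^t=\int_0^t\!\!\int\varrho W\cdot(\partial_tW+v\cdot\nabla W).
\]
Add the energy inequality and subtract \eqref{weak}. Since $\dive b=0$, we have $\int(b\cdot\nabla W^\sharp)\cdot W=0$ and $-\int(b\cdot\nabla U^\sharp)\cdot W=\int(b\cdot\nabla W^\sharp)\cdot\Phi$. This gives \eqref{rel1}.

Next, $2a_\tau(U,\Phi)\ge\D-a_\tau(W,W)$. The trilinear terms are bounded at each time by
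\[
C\|U\|_6\|\nabla W\|_2\|\Phi\|_2^{1/2}\|\nabla\Phi\|_2^{1/2}\le CL\,\bar e^{1/4}(\D+L^2)^{3/4}.
\]
H\"older's inequality in time gives \eqref{rel2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first replace the flow by a bi-Lipschitz motion. Let $v\in L^2H^1_\sigma$, and let $X$ be its flow from Lemma \ref{DL}. Put $\mathbf H=L^2(0,1;\R^3)$ and let $0<\delta\le1/10$. We call a measurable set $G\subset\R^3$ \emph{$\delta$-regular} if, for all $y,y'\in G$, the curve $X(\cdot,y)$ is a trajectory of $v$ and
\[
\|\partial_tX(\cdot,y)\|_{\mathbf H}\le\delta,\qquad \|\partial_tX(\cdot,y)-\partial_tX(\cdot,y')\|_{\mathbf H}\le3\delta|y-y'| .
\]
Compositions are always taken in the space variable, at equal times.

\begin{prop}\label{flow}
{\rm(i)} Suppose that $v=v_1+v_2$, with $|v_1|+|\nabla v_1|\le\delta/2$ and $v_2\in L^2H^1$. For $q\in\{2,6\}$ there is a $\delta$-regular set $G$ such that
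\[
|G^c|\le C\delta^{-2}\|\nabla v_2\|_{L^2L^2}^2+C\delta^{-q}\|v_2\|_{L^2L^q}^q .
\]
{\rm(ii)} For every nonempty $\delta$-regular set $G$ there is a continuous map $Y:[0,1]\times\R^3\to\R^3$ with $Y(0,y)=y$, $Y=X$ on $[0,1]\times G$, and
\begin{equation}\label{Y}
|\nabla Y-I|\le3\delta,\qquad \int_0^1\big(|\partial_tY|^2+|\nabla\partial_tY|^2\big)(t,y)\dd t\le C\delta^2\quad\text{for a.e. }y .
\end{equation}
Each $Y(t,\cdot)$ is a bi-Lipschitz bijection. If $A(t,\cdot)$ is its inverse and $F(t,y)$ is Lipschitz, then
\begin{equation}\label{chain}
\partial_t(F\circ A)=\big(\partial_tF-\nabla F(\nabla Y)^{-1}\partial_tY\big)\circ A .
\end{equation}
\end{prop}

\begin{proof}
(i) We follow \cite{CD}. Let $\mathcal M$ be the maximal operator and $g=C_0\mathcal M|\nabla v_2|$. For a suitable absolute constant $C_0$,
\[
|v_2(t,x)-v_2(t,x')|\le|x-x'|\big(g(t,x)+g(t,x')\big)
\]
at all Lebesgue points $x,x'$ of $v_2(t)$. Since $X$ preserves measure, for a.e. $y$ the curve $X(\cdot,y)$ is a trajectory that passes through Lebesgue points at a.e. time. Let $G$ be the set of such $y$ for which
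\[
\|(g\circ X)(\cdot,y)\|_{L^2(0,1)}\le\delta/2,\qquad\|(v_2\circ X)(\cdot,y)\|_{L^2(0,1)}\le\delta/2 .
\]
The bound on $|G^c|$ follows from the inequalities of Chebyshev and Minkowski and from $\|g\|_{L^2L^2}\le C\|\nabla v_2\|_{L^2L^2}$. On $G$ we have $\|\partial_tX\|_{\mathbf H}\le\delta$. For $y,y'\in G$, the difference $z=X(\cdot,y)-X(\cdot,y')$ satisfies $|z'|\le k|z|$ with $\|k\|_{L^2(0,1)}\le2\delta$. By Gronwall's lemma,
\[
\|z'\|_{\mathbf H}\le2\delta e^{2\delta}|y-y'|\le3\delta|y-y'|.
\]

(ii) By Lemma \ref{Kir}, the map $y\mapsto\partial_tX(\cdot,y)$ extends from $G$ to a $3\delta$-Lipschitz map $V:\R^3\to\mathbf H$. After projecting onto the ball of radius $\delta$, we may assume that $\|V(y)\|_{\mathbf H}\le\delta$. Put
\[
Y(t,y)=y+\int_0^tV(y)(\tau)\dd\tau .
\]
Then $Y=X$ on $G$, \eqref{Y} holds, and $Y(t,\cdot)$ is invertible because $3\delta<1$.

To prove \eqref{chain}, first let $F$ be smooth. Extend $V$ by zero in time and mollify it in $(t,y)$; this preserves both bounds on $V$. The corresponding smooth maps $Y_n,A_n$ satisfy \eqref{chain} and converge locally uniformly. The first derivatives of $Y_n$ converge in $L^2_{\rm loc}$, and $\nabla Y_n$ and its inverse are uniformly bounded. Integrate \eqref{chain} against a test function, substitute $x=Y_n(t,y)$ on the right side, and let $n\to\infty$. For Lipschitz $F$, mollify $F$ and use dominated convergence.
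\end{proof}

We can now prove the main estimate.

\begin{prop}\label{key}
There are $\kappa,C>0$ such that every finite-energy solution of \eqref{J} with $U_0\in H^1$ and $m=\int_0^1\D\le10^{-4}$ satisfies \eqref{key0}.
\end{prop}

\begin{proof}
We may assume that $\D(0)<m$. Let $p>2$ be the exponent in Lemma \ref{Mey}, and put
\[
\kappa=\tfrac14\big(1-\tfrac2p\big),\qquad\delta=m^{1/4}.
\]

(1) \emph{Regularization of $U_0$.} Let $W_0$ minimize $a_0(W,W)+m^{-\kappa}\|W-U_0\|_2^2$ over $H^1_\sigma$. Comparison with $W=U_0$ gives
\begin{equation}\label{W0}
a_0(W_0,W_0)\le\D(0)\le m,\qquad\|W_0-U_0\|_2^2\le m^{1+\kappa}.
\end{equation}
The Euler--Lagrange equation is $a_0(W_0,\Phi)=\int f\cdot\Phi$, where $f=m^{-\kappa}(U_0-W_0)$ and $\|f\|_2^2\le m^{1-\kappa}$. Lemma \ref{Mey} gives $\|\nabla W_0\|_p^2\le Cm^{1-\kappa}$.

Apply Proposition \ref{flow}(i) with $v_1=0$ and $q=6$. Since $\|\nabla v\|_{L^2L^2}^2\le\Lambda m$, we obtain a $\delta$-regular set $G$ with $|G^c|\le Cm^{1/2}$. Therefore
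\begin{equation}\label{bad}
\int_{G^c}|\nabla W_0|^2\le|G^c|^{1-2/p}\|\nabla W_0\|_p^2\le Cm^{2\kappa}m^{1-\kappa}=Cm^{1+\kappa}.
\end{equation}

(2) \emph{The comparison field.} Take $Y,A$ from Proposition \ref{flow}(ii) and set $W=\PP(W_0\circ A)$. Then $W(0)=W_0$. By \eqref{Y} and \eqref{chain}, applied to smooth approximations of $W_0$,
\begin{equation}\label{dtW}
\|\partial_tW\|_{L^2L^2}^2\le C\int|\nabla W_0(y)|^2\int_0^1|\partial_tY(t,y)|^2\dd t\dd y\le C\delta^2m .
\end{equation}
At each time, $\nabla(W_0\circ A)-(\nabla W_0)\circ A$ has $L^2$ norm at most $C\delta\sqrt m$. Since $\dive W_0=0$, the same bound holds for $\|\nabla\QQ(W_0\circ A)\|_2=\|\dive(W_0\circ A)\|_2$. Hence $W\in\mathcal W$ and
\[
\|\nabla W-(\nabla W_0)\circ A\|_2\le C\delta\sqrt m,\qquad L=\|\nabla W\|_{L^\infty L^2}\le C\sqrt m .
\]
By Lemma \ref{DL}, $\alpha(t,Y(t,y))=\alpha(0,y)$ for a.e. $y\in G$. We substitute $x=Y(t,y)$, whose Jacobian is $1+O(\delta)$, and use \eqref{W0} and \eqref{bad}:
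\begin{equation}\label{aW}
\begin{aligned}
a_t(W,W)&\le\int(\alpha\circ Y)\,\cS W_0\cdot\cS W_0\dd y+C\delta m\\
&\le a_0(W_0,W_0)+C\int_{G^c}|\nabla W_0|^2+C\delta m\le\D(0)+Cm^{1+\kappa}.
\end{aligned}
\end{equation}

(3) \emph{Conclusion.} Insert \eqref{W0}, \eqref{dtW} and \eqref{aW} into \eqref{rel2}. For good $t\le1$,
\[
e(t)+\int_0^t\D\le\D(0)+Cm^{1+\kappa}+C\delta\sqrt{m\bar e}+Cm^{5/4}\bar e^{1/4}.
\]
Young's inequality first gives $\bar e\le Cm$. The last two terms are then at most $Cm^{5/4}\le Cm^{1+\kappa}$. Letting $t\to1$ proves \eqref{key0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We prove the theorem for \eqref{J}. Put $M(r)=\frac1r\int_{t-r}^t\D$ for $0<r\le h$; we may assume that $M(h)>0$. The function $M$ is locally absolutely continuous, and $-rM'(r)=M(r)-\D(t-r)$ a.e. Apply Proposition \ref{key} after the rescaling \eqref{scale}, starting from $t-r$. This gives
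\[
-M'(r)\le Cr^{\kappa/2-1}M(r)^{1+\kappa}
\]
for a.e. $r$ such that $\sqrt r\,M(r)\le10^{-4}$.

By assumption $\sqrt h\,M(h)\le\ve_1$. Suppose that $M\le2M(h)$ on $[r,h]$ and that $2\ve_1\le10^{-4}$. Integration yields
\[
M(r)\le M(h)\big(1+4C\kappa^{-1}(2\ve_1)^\kappa\big)\le\tfrac32M(h),
\]
provided that $\ve_1$ is small. By continuity, $M\le2M(h)$ on $(0,h]$. Finally, $M(r)\to\D(t)$ as $r\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first bound the averaged dissipation in terms of the data.

\begin{prop}\label{init}
There is $\ve_3>0$ such that, if a finite-energy solution of \eqref{J} satisfies $K(h,U_0)\le\ve_3\sqrt h$ for some $h>0$, then for good $t\le h$
\[
\int_0^h\D\dd\tau+K(h,U(t))+\|U(t)-U_0\|_2^2\le CK(h,U_0).
\]
\end{prop}

\begin{proof}
By scaling we may take $h=1$. Let $K=K(1,U_0)$, and use its minimizer $W$ as a time-independent field in \eqref{rel2}. Then $L^2\le K$ and $e(0)\le\Lambda K$. The finite quantity $N=\bar e+m+K$ therefore satisfies $N\le CK+CK^{1/2}N$. For small $\ve_3$ we get $N\le CK$. This bounds $m$ and $\|U(t)-W\|_2^2$, and the assertion follows.
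\end{proof}

Theorem \ref{T1} turns these averages into pointwise bounds.

\begin{prop}\label{prop}
There is $\ve_4>0$ with the following property. Let $0<T\le\infty$, and let a Leray solution of \eqref{J} satisfy $K(h,U_0)\le\ve_4\sqrt h$ for all $0<h<T$. Then, for good $0\le s<t<T$ and $0<h<T$,
\begin{equation}\label{Kb}
\begin{gathered}
t\|\nabla U(t)\|_2^2\le CK(t,U_0),\qquad K(h,U(t))\le CK(h,U_0),\\
\|U(t)-U(s)\|_2^2\le CK(t-s,U_0).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{init} gives $\int_0^t\D\le CK(t,U_0)\le\ve_1\sqrt t$. The first bound then follows from Theorem \ref{T1} with $h=t$. The second bound is contained in Proposition \ref{init} when $h\ge t$. When $h<t$,
\[
K(h,U(t))\le h\|\nabla U(t)\|_2^2\le C\frac ht K(t,U_0)\le CK(h,U_0).
\]
In particular $K(t-s,U(s))\le\ve_3\sqrt{t-s}$. Proposition \ref{init}, applied from time $s$, gives the third bound.
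\end{proof}

Next we construct approximate solutions.

\begin{prop}\label{approx}
Let $\mathcal J$ be a mollifier, let $\theta_0$ be Lipschitz and satisfy \eqref{H}, and let $U_0\in H^1_\sigma$. Then \eqref{J} has a Leray solution $U\in C([0,\infty);L^2)$, and it satisfies the energy equality.
\end{prop}

\begin{proof}
Fix $T<\infty$. In this proof constants may depend on $T$, $\mathcal J$ and the data. Let $Z\in C([0,T];L^2_\sigma)$ satisfy $\|Z(t)\|_2\le\Lambda\|U_0\|_2$, and put $(v,b)=\mathcal JZ$. These fields are bounded together with their space derivatives. So the transported $\theta$ is Lipschitz in $(t,x)$, uniformly in $Z$. Solve the linear problem
\[
\int\varrho(\partial_tU+v\cdot\nabla U)\cdot\Phi+a_t(U,\Phi)=\int(b\cdot\nabla U^\sharp)\cdot\Phi\quad(\Phi\in H^1_\sigma),\qquad U(0)=U_0,
\]
by Galerkin's method. Since $\partial_t\alpha$ is bounded, testing with $\partial_tU$ bounds $U$ in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, uniformly in $Z$. Testing with $U$ gives the energy equality, and so $\|U(t)\|_2\le\Lambda\|U_0\|_2$.

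For two inputs $Z_1,Z_2$, the transport equation gives $\|(\theta_1-\theta_2)(t)\|_\infty\le C\int_0^t\|Z_1-Z_2\|_2$. The energy estimate for the difference, together with the uniform bounds, gives
\[
\|(U_1-U_2)(t)\|_2^2\le C\int_0^t\|Z_1-Z_2\|_2^2\dd\tau .
\]
Thus the map $Z\mapsto U$ has a unique fixed point on each $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{besov}, we can choose $\ve_2$ so that $K(h,U_0)\le\ve_4\sqrt h$ for all $h>0$. Let $\mathcal J_n$ be an approximate identity, and take the data
\begin{equation}\label{data}
\theta_{0,n}=\mathcal J_n\theta_0,\qquad\widehat U_{0,n}=\mathbf 1_{\{1/n\le|\xi|\le n\}}\widehat U_0 .
\end{equation}
Then $K(h,U_{0,n})\le K(h,U_0)$, and $U_{0,n}\to U_0$ in $L^2+\dot H^1$. The solutions $(\theta_n,U_n)$ given by Proposition \ref{approx} satisfy \eqref{Kb} with $T=\infty$ and with $U_0$ on the right sides. By continuity in $L^2$, they do so at all times.

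Thus $U_n(t)$ is bounded in $\dot H^1$ by $Ct^{-1/4}$, and $U_n$ is equicontinuous in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $U$ in $C_{\rm loc}([0,\infty);L^2_{\rm loc})$ and weakly in $L^2_{\rm loc}([0,\infty);\dot H^1)$. Then $\mathcal J_nU_n\to U$ in $L^2_{\rm loc}$. By Lemma \ref{DL}, a further subsequence of $\theta_n$ converges boundedly and a.e. We can now pass to the limit in every term, and we obtain a weak solution of \eqref{MHD}. The induction equation holds without a gradient term, because such a term would be harmonic and, after mollification, would lie in $L^2+L^3$.

The bounds \eqref{Kb} pass to the limit by lower semicontinuity. With \eqref{besov}, they give the first two assertions. Taking $\sigma=1/2$ and $r=4$ gives the $L^4\dot H^1$ bound. Continuity in $\dot H^{1/2}$ follows from \eqref{besov} by dominated convergence, since
\[
K(h,U(t)-U(s))\le\min\big\{\|U(t)-U(s)\|_2^2,\ CK(h,U_0)\big\}.
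\]
For an arbitrary Leray solution, Proposition \ref{prop} applies directly, and $U$ extends continuously from the good times.
\end{proof}

\begin{rem}
For any $U_0\in\dot H^{1/2}$ we have $K(h,U_0)=o(\sqrt h)$ as $h\to0$. The same proof therefore gives a solution satisfying \eqref{Kb} on a short time interval, with no smallness assumption.
\end{rem}

\section{Proof of Theorem \ref{T3}}

We first show that the energy equality holds wherever $\D$ is bounded.

\begin{prop}\label{eq}
If a finite-energy solution of \eqref{MHD} belongs to $L^\infty(I;H^1)$ on an open interval $I$, then $E'=-\D$ on $I$.
\end{prop}

\begin{proof}
For good $s<t$ in $I$, use the time-independent test functions $W=U(s)+U(t)$ in \eqref{weak} and $\varphi=u(s)\cdot u(t)$ in \eqref{mass}. Subtracting, we get
\[
2E(t)-2E(s)=\int_s^t\!\!\int\big(\varrho U\cdot(u\cdot\nabla W)+(B\cdot\nabla U^\sharp)\cdot W-\rho u\cdot\nabla\varphi\big)-\int_s^ta_\tau(U,W).
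\]
Hence $E$ agrees with a Lipschitz function at good times. Let $s$ be a good time at which this function is differentiable and which is a Lebesgue point of $U:I\to H^1$. Choose good times $t\downarrow s$ with $U(t)\to U(s)$ in $H^1$, and divide by $t-s$. Since $\theta$ is bounded and continuous in $L^1_{\rm loc}$, the cubic terms cancel in the limit. The last term tends to $-2\D(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $E(0)>0$. Let $(\theta_n,U_n)$ be the approximate solutions with data \eqref{data}, and let $\D_n$ be their dissipations. They are bounded in the energy space.

If $\Lambda\sqrt h\,\D_n(s)\le\ve_3$, Proposition \ref{init} gives $\|U_n(s+h)-U_n(s)\|_2^2\le Ch\D_n(s)$. The remaining times $s$ have measure $O(\sqrt h)$. Hence, uniformly in $n$,
\[
\int_0^\infty\|U_n(s+h)-U_n(s)\|_2^2\dd s=O(\sqrt h)\qquad(h\to0).
\]
So a subsequence converges strongly in $L^2_{\rm loc}([0,\infty)\times\R^3)$, and in $L^2_{\rm loc}(\R^3)$ at a.e. time. As in Section 4, the limit is a weak solution. It has finite energy by lower semicontinuity.

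Put $d(t)=\liminf_n\D_n(t)$. Then $\D\le\Lambda^2d$ a.e., and $\int_0^\infty d\le E(0)$ by Fatou's lemma. Let $s$ be good for every $n$, and let $M>d(s)$. For infinitely many $n$ we have $K(h,U_n(s))\le\Lambda Mh$ for all $h$. Proposition \ref{prop}, applied from time $s$, gives
\begin{equation}\label{fw}
d\le CM\quad\text{a.e. on }(s,s+cM^{-2}).
\end{equation}
For a Leray solution the same statements hold with $d=\D$. We treat the two cases together.

If $t\in\Sigma$, then \eqref{fw} forces $d(s)\ge c(t-s)^{-1/2}$ for a.e. $s<t$. Hence
\[
\int_{t-h}^td\dd s\ge c\sqrt h\qquad(0<h\le t).
\]
Taking $h=t$ gives $t\le CE(0)^2$. For any $d\in L^1(\R)$, the set where $\limsup_{h\to0}h^{-1/2}\int_{t-h}^{t+h}|d|>0$ is $\mathscr H^{1/2}$-null \cite[\S2.4.3]{EG}. Thus $\mathscr H^{1/2}(\Sigma)=0$.

For $t\ge CE(0)^2$, choose $s\in(t/2,t)$ as above with $d(s)<M=3E(0)/t$. Then $cM^{-2}\ge t$, so \eqref{fw} gives $d\le CE(0)/t$ a.e. on $(t,3t/2)$. The energy equality follows from Proposition \ref{eq}.
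\end{proof}

\section{Uniqueness of solutions}

By scaling, Theorem \ref{T4} will reduce to the following statement.

\begin{prop}\label{uni}
There is $\ve\in(0,1)$ such that Theorem \ref{T4} holds if $T=1$ and
\begin{equation}\label{small}
\|(\bar U,\nabla\bar U,\partial_t\bar U,\bar P)\|_{L^\infty L^\infty}+\|\nabla U_0\|_2\le\ve .
\end{equation}
\end{prop}

\begin{proof}
Let $(\theta,U)$ be the finite-energy solution. Proposition \ref{init} gives $\|U\|_{L^2L^6}\le1$ for small $\ve$. Let $X$ and $\bar X$ be the flows of $u$ and $\bar u$, so that $|\nabla\bar X-I|\le C\ve$. Fix $\delta=1/10$.

Let $G$ be any $\delta$-regular set for $X$ with $\beta=|G^c|<\infty$. Such a set exists by Proposition \ref{flow}(i). Take $Y,A$ from Proposition \ref{flow}(ii), and define
\[
\zeta=Y-\bar X,\qquad\Psi=\bar X\circ A,\qquad f^\circ=f\circ\Psi .
\]
The maps $\Psi(t,\cdot)$ are uniformly bi-Lipschitz, so the following quantities are finite:
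\[
N=\|U-\bar U^\circ\|_{L^\infty L^2}^2+\|\nabla(U-\bar U^\circ)\|_{L^2L^2}^2,\qquad R=(N+\beta)^{1/2}.
\]
We have $\bar\theta^\circ=\theta_0\circ A$, and $\theta\circ Y=\theta_0$ on $G$. Hence, at each time,
\begin{equation}\label{coef}
\|\theta-\bar\theta^\circ\|_2\le C\sqrt\beta\le CR .
\end{equation}

(1) \emph{Estimate of the displacement.} On $(0,1)\times G$ we have $\partial_t\zeta=(u-\bar u^\circ)\circ Y$. For a.e. $t$ both sides are in $H^1_{\rm loc}$, so their gradients agree a.e. on $G$. On $G^c$, \eqref{Y} and \eqref{small} give $\int_0^1(|\partial_t\zeta|^2+|\nabla\partial_t\zeta|^2)\dd t\le C$. Therefore $\|\partial_t\zeta\|_{L^2H^1}\le CR$. Moreover $\zeta(0)=0$ and $\Psi-{\rm id}=-\zeta\circ A$. We conclude that
\begin{equation}\label{disp}
\|\partial_t\zeta\|_{L^2H^1}+\|\zeta\|_{L^\infty H^1}+\|\Psi-{\rm id}\|_{L^\infty H^1}\le CR .
\end{equation}

(2) \emph{The comparison field.} Put $W=\PP\bar U^\circ$. We claim that
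\begin{equation}\label{Wb}
\|W-\bar U^\circ\|_{L^\infty H^1}+\|\nabla W-(\nabla\bar U)^\circ\|_{L^\infty L^2}+\|\partial_tW-(\partial_t\bar U)^\circ\|_{L^2L^2}\le C\ve R .
\end{equation}
If $f\in L^2\cap L^\infty$ is solenoidal, then so is its Piola transform $\det(\nabla\Psi)(\nabla\Psi)^{-1}f^\circ$. Hence
\begin{equation}\label{piola}
\|\QQ f^\circ\|_2\le C\|f\|_\infty\|\nabla\Psi-I\|_2\le CR\|f\|_\infty .
\end{equation}
Next, $\nabla(\bar U^\circ)-(\nabla\bar U)^\circ=(\nabla\bar U)^\circ(\nabla\Psi-I)$ has $L^2$ norm at most $C\ve R$. The same bound follows for $\|\nabla\QQ\bar U^\circ\|_2=\|\dive\bar U^\circ\|_2$. Together with \eqref{piola} for $f=\bar U$, this controls the first two terms of \eqref{Wb}.

For the third term, apply \eqref{chain} to $F=\bar U\circ\bar X$:
\[
\partial_t(\bar U^\circ)=(\partial_t\bar U)^\circ+(\nabla\bar U)^\circ\,\big[\nabla\zeta(\nabla Y)^{-1}\partial_t\bar X-\nabla\bar X(\nabla Y)^{-1}\partial_t\zeta\big]\circ A .
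\]
By \eqref{disp}, the last term has $L^2L^2$ norm at most $C\ve R$. Now use \eqref{piola} for $f=\partial_t\bar U$. This proves \eqref{Wb}. In particular $W\in\mathcal W$, and $W(0)=U_0$.

(3) \emph{Estimate of the relative energy.} Let $\Phi=U-W$, so that $\|\Phi\|_{L^2H^1}\le CR$. Put
\[
\bar F=\bar\varrho(\partial_t\bar U+\bar u\cdot\nabla\bar U)-\bar B\cdot\nabla\bar U^\sharp,\qquad
F_W=\varrho(\partial_tW+u\cdot\nabla W)-B\cdot\nabla W^\sharp .
\]
For a.e. $t$ and every $\Xi=(\xi,\xi')\in H^1$, the equations for $\bar U$ read
\[
\int\big(\bar F\cdot\Xi+\bar\alpha\cS\bar U\cdot\cS\Xi-\bar P\dive\xi\big)=0 .
\]
Take $\Xi=\Phi\circ\Psi^{-1}$ and change variables by $\Psi$. The Jacobian and $(\nabla\Psi)^{-1}$ differ from $1$ and $I$ by at most $C|\nabla\Psi-I|$. Using $\dive\Phi=0$, \eqref{small} and \eqref{disp}, we get
\begin{equation}\label{pull}
\Big|\int\big(\bar F^\circ\cdot\Phi+\bar\alpha^\circ(\cS\bar U)^\circ\cdot\cS\Phi\big)\Big|\le C\ve R\|\Phi\|_{H^1}.
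\end{equation}
By \eqref{coef} and \eqref{Wb}, $\|\alpha\cS W-\bar\alpha^\circ(\cS\bar U)^\circ\|_2\le C\ve R$. Moreover, pointwise,
\[
|F_W-\bar F^\circ|\le C\big(\ve|\theta-\bar\theta^\circ|+|\partial_tW-(\partial_t\bar U)^\circ|+\ve|U-\bar U^\circ|+|U|\,|\nabla W-(\nabla\bar U)^\circ|\big).
\]
The first three terms have $L^2L^2$ norm at most $C\ve R$. The last has $L^2L^{3/2}$ norm at most $C\ve R$, because $\|U\|_{L^2L^6}\le1$. Combining these bounds with \eqref{pull}, we obtain
\[
\int_0^1\Big|a_t(W,\Phi)+\int F_W\cdot\Phi\Big|\dd t\le C\ve R^2 .
\]
Since $e(0)=0$, inequality \eqref{rel1} now gives $\|\Phi\|_{L^\infty L^2}^2+\|\nabla\Phi\|_{L^2L^2}^2\le C\ve R^2$. By \eqref{Wb}, $N\le C\ve(N+\beta)$. For small $\ve$ this means that
\begin{equation}\label{Nb}
N\le C\ve\beta ,
\end{equation}
where $C$ does not depend on $G$.

(4) \emph{Reduction of the bad set.} Apply Proposition \ref{flow}(i) with $v_1=\bar u^\circ$, $v_2=u-\bar u^\circ$ and $q=2$. This is allowed because $|v_1|+|\nabla v_1|\le C\ve\le\delta/2$. For small $\ve$ we obtain a new $\delta$-regular set $G'$ with
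\[
|(G')^c|\le CN\le C\ve\beta\le\beta/2 .
\]
By iteration, there are $\delta$-regular sets with $\beta$ arbitrarily small. For each of them, \eqref{disp} and \eqref{Nb} give
\[
\|U-\bar U\|_{L^\infty L^2}\le\sqrt N+\ve\|\Psi-{\rm id}\|_{L^\infty L^2}\le C\sqrt\beta .
\]
Hence $U=\bar U$, and $\theta=\bar\theta$ by Lemma \ref{DL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Under the rescaling \eqref{scale}, with the pressure multiplied by $h$, each norm in \eqref{small} gains a positive power of $h$. So the solutions agree on $(0,\min\{h,T\})$, where $h>0$ depends only on $\Lambda$ and the norms in \eqref{strong}. If $h<T$, choose a good time $s\in(h/2,h)$ with $U(s)=\bar U(s)$. The solution $\bar U$ satisfies the energy equality, as one sees by testing its equations with $\bar U$. Hence $U$ satisfies the energy inequality from time $s$, and we can restart there. Repeating the argument covers $(0,T)$.
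\end{proof}

\appendix
\section{Technical lemmas}

\begin{lem}[DiPerna--Lions \cite{DL}]\label{DL}
Let $v\in L^2(0,T;\dot H^1_\sigma(\R^3))$. There is a flow $X$ such that each $X(t,\cdot)$ preserves Lebesgue measure and, for a.e. $y$,
\[
X(t,y)=y+\int_0^tv(\tau,X(\tau,y))\dd\tau\qquad(0\le t\le T).
\]
For $\theta_0\in L^\infty$, the equation $\partial_t\theta+v\cdot\nabla\theta=0$ has a unique bounded distributional solution. It lies in $C([0,T];L^1_{\rm loc})$, keeps the essential range of $\theta_0$, and satisfies $\theta(t,X(t,y))=\theta_0(y)$ for a.e. $y$. If fields $v_n$ of the same class converge to $v$ in $L^1_{\rm loc}$, and uniformly bounded data converge to $\theta_0$ in $L^1_{\rm loc}$, then the solutions converge to $\theta$ in $L^1_{\rm loc}$.
\end{lem}

\begin{lem}[Kirszbraun--Valentine \cite{Va}]\label{Kir}
A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same Lipschitz constant.
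\end{lem}

The last lemma is Meyers' estimate \cite{Me}. We include the classical argument in the form needed here.

\begin{lem}\label{Mey}
There are $p\in(2,4)$ and $C$, depending only on $\Lambda$, with the following property. If $W\in H^1_\sigma$, $f\in L^2_\sigma$ and $a_0(W,\Phi)=\int f\cdot\Phi$ for all $\Phi\in H^1_\sigma$, then
\[
\|\nabla W\|_p\le C(\|\nabla W\|_2+\|f\|_2).
\]
\end{lem}

\begin{proof}
The orthogonal projection of $L^2$ onto $\cS\dot H^1_\sigma$ is $\Pi=\cS(-\Delta)^{-1}\PP\cS^*$. It is a Calder\'on--Zygmund operator with norm $1$ on $L^2$. By the Riesz--Thorin theorem, $(1-\Lambda^{-2})\|\Pi\|_{L^p\to L^p}<1$ for some $p\in(2,4)$.

Write $\Pi(\alpha\cS W)=\cS Z$ with $Z\in\dot H^1_\sigma$. Then $\|\nabla Z\|_2\le\Lambda\|\nabla W\|_2$ and $-\Delta Z=f$. Sobolev's inequality gives $\|\cS Z\|_p\le C(\|\nabla W\|_2+\|f\|_2)$. The field $g=\cS W$ satisfies
\[
g=\Pi\big((1-\alpha/\Lambda)g\big)+\Lambda^{-1}\cS Z,\qquad|1-\alpha/\Lambda|\le1-\Lambda^{-2}.
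\]
The Neumann series for $g$ converges in both $L^2$ and $L^p$, so $\|g\|_p\le C\|\cS Z\|_p$. Finally $\nabla W=\nabla(-\Delta)^{-1}\PP\cS^*g$, and so $\|\nabla W\|_p\le C\|g\|_p$.
\end{proof}

\end{document}
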